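# Ergodic products of powers of infinite measure preserving actions and a question of Bergelson

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a rank-one infinite measure preserving transformation $T$ such that every Cartesian power of $T$ is ergodic but $T\times T^{-1}$ is not. This answers a question of V. Bergelson. More generally, we describe all sets that occur as $\{(a_1,\dots,a_k)\mid T^{a_1}\times\cdots\times T^{a_k}\text{ is ergodic}\}$ for a totally ergodic nonsingular $T$. Each of them is realized by rigid actions, by zero type actions, and by actions of any type $III_\lambda$, for every countable Abelian group with an element of infinite order.

## 0. Introduction

Let $G$ be a countable Abelian group containing an element of infinite order. Let $T=(T_g)_{g\in G}$ be a nonsingular $G$-action on a standard $\sigma$-finite measure space. By a *tuple* we mean a finite nonempty sequence $\mathbf a=(a_1,\dots,a_k)$ of nonzero integers. We put
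$$
T^{\mathbf a}:=(T_{a_1g}\times\cdots\times T_{a_kg})_{g\in G},\qquad \mathcal E(T):=\{\mathbf a\mid T^{\mathbf a}\text{ is ergodic}\}.
$$
For $G=\mathbb Z$ we identify $T$ with its generator, so that $T^{\mathbf a}=T^{a_1}\times\cdots\times T^{a_k}$. One says that $T$ has *infinite ergodic index* if all of its Cartesian powers are ergodic.

If a transformation $T$ preserves a probability measure and $T\times T$ is ergodic, then $\mathcal E(T)$ contains every tuple. Infinite measure is quite different. Kakutani and Parry [KaPa] found, for each $k$, a Markov shift whose $k$-fold Cartesian power is ergodic and whose $(k+1)$-fold power is not. Adams, Friedman and Silva [AdFrSi] showed that infinite ergodic index does not force all products of powers to be ergodic. Adams and Silva [AdSi] showed that the set of ratios $a/b\in(0,1)$ for which $T^a\times T^b$ is ergodic can be arbitrary. Other separation results appear in [LoSiAt]; see also the survey [DaSi].

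The effect of reversing time in one factor has been harder to understand. Bergelson asked the following (see [Cl], [Da2]):

> Is there an infinite measure preserving transformation $T$ of infinite ergodic index such that $T\times T^{-1}$ is not ergodic?

Clancy et al. [Cl] constructed a rank-one $T$ with $T\times T$ ergodic and $T\times T^{-1}$ nonergodic. Danilenko [Da2] constructed such examples, of ergodic index 2, for every $G$ as above. As far as we know, the question itself has remained open. We answer it affirmatively.

**Theorem 0.1** (see Corollary 4.2 below). *There is a rank-one infinite measure preserving transformation $T$ such that $T^{a_1}\times\cdots\times T^{a_k}$ is ergodic if and only if $a_1,\dots,a_k$ all have the same sign. In particular, $T$ has infinite ergodic index and $T\times T^{-1}$ is not ergodic.*

This is one case of a complete description. A *subtuple* of $\mathbf a$ is a tuple obtained by deleting some entries of $\mathbf a$ (possibly none) and permuting the rest. We call a set $\mathcal E$ of tuples *admissible* if

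- (E1) it contains all tuples of length 1;
- (E2) it contains all subtuples of each of its elements;
- (E3) it contains all tuples proportional to one of its elements.

**Theorem 0.2** (see Theorems 4.1 and A.1 below).

*(i) For every admissible $\mathcal E$ there is a free $G$-action $T$ with $\mathcal E(T)=\mathcal E$. It can be chosen to have any one of the following properties:*

- *(a) $T$ is infinite measure preserving and of zero type;*
- *(b) $T$ is infinite measure preserving and rigid, so that every $T^{\mathbf a}$ is conservative;*
- *(c) $T$ is of Krieger type $III_\lambda$, for a prescribed $\lambda\in[0,1]$.*

*If $G=\mathbb Z$ then $T$ is of rank one.*

*(ii) Conversely, $\mathcal E(T)$ is admissible for every totally ergodic invertible nonsingular transformation $T$.*

Thus, for totally ergodic transformations, (E1)–(E3) are the only relations among the ergodicity properties of the products $T^{\mathbf a}$.

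Our proof of ergodicity resembles the method that Danilenko [Da3], building on Kosloff [Ko], used for nonsingular Bernoulli actions. That method has two ingredients. The first is to average over the classes of finite subrelations of the orbit equivalence relation. This replaces the ratio ergodic theorem, which fails for groups such as $\bigoplus_{n\ge1}\mathbb Z$ [Ho]. The second is a Hopf argument. One approximates an invariant set by open sets and uses the averages to compare two tail equivalent points. The invariant set turns out to be saturated for the tail relation, so Kolmogorov's zero-one law applies.

In [Da3] the orbits of the two points are asymptotic. We do not have this property. We use instead that a fixed portion of the finite class of one point lies near the other point.

**Theorem 0.3** (see §2). *Let $(X,d)$ be a separable ultrametric space that is standard Borel, and let $\mu$ be a locally finite Borel measure on it. Let $Q$ be a nonsingular action of a countable group on $(X,\mu)$, and let $\gamma$ be an invertible nonsingular transformation. Let $U$ be a Borel set with $\mu(U)+\mu(\gamma U)<\infty$. Suppose that there are $\beta>0$, positive reals $\epsilon_n\to0$, Borel sets $U_n\subset U$ and finite Borel subrelations $\mathcal S_n$ of the $Q$-orbit equivalence relation such that*

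- *$\liminf_{n}\mu(U_n\cap W)\ge\beta\mu(W)$ for every Borel $W\subset U$;*
- *for a.e. $x\in U_n$, the conditional measure of $\mu$ on $\mathcal S_n(x)$ gives mass at least $\beta$ to the closed ball of radius $\epsilon_n$ about $\gamma x$.*

*Then $U\cap\gamma^{-1}B\subset B \pmod \mu$ for every $Q$-invariant Borel set $B$.*

The new ingredient is the source of asymmetry. Let $y$ be a random subset of small density in a very large finite set $J$, and let $j$ be a random point of $J$. Consider the vectors $-e_j$ and $1_y$ in $\mathbb Z^J$.

Their difference $1_y+e_j$ is typically the indicator of a set, and it conceals $j$. Even $k$ such vectors with a common $j$ conceal it, because $k$ random sets have many other points in common. Their sum $1_y-e_j$ typically displays $j$ as its only negative entry.

In a rank-one system, $T\times T$ preserves differences of positions and $T\times T^{-1}$ preserves sums. We attach to $j$ a small displacement. The Cartesian powers can then change this displacement, while $T\times T^{-1}$ cannot. A related disparity between the sums and the differences of a discrete simplex is known in additive combinatorics [HeRoYu].

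Section 1 fixes notation for finite equivalence relations and $(C,F)$-actions. Theorem 0.3 is proved in §2. Section 3 contains the finite combinatorial construction, and §4 deduces Theorems 0.2(i) and 0.1 from it. Theorem 0.2(ii) is proved in the Appendix.

## 1. Finite equivalence relations and $(C,F)$-actions

Let $\mathcal S$ be a nonsingular Borel equivalence relation with finite classes on a standard $\sigma$-finite measure space $(X,\mu)$. Let $\Delta$ be its Radon–Nikodym cocycle. The *conditional measure* on the class $\mathcal S(x)$ is
$$
\mu^{\mathcal S}_x(A):=\frac{\sum_{y\in\mathcal S(x)\cap A}\Delta(x,y)}{\sum_{y\in\mathcal S(x)}\Delta(x,y)}.
$$
The function $x\mapsto\mu_x^{\mathcal S}(A)$ is the conditional expectation of $1_A$ with respect to the $\mathcal S$-saturated sets. In particular,
$$
\int_X\mu_x^{\mathcal S}(A)\,d\mu(x)=\mu(A).\tag{1-1}
$$

We next recall the $(C,F)$-construction [dJ], [Da1]. Let $F_0=\{0\}$. For $n\ge1$ let $F_n$ and $C_n$ be finite subsets of $G$ with $\#C_n>1$ such that

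- (I) the sets $F_{n-1}+c$, $c\in C_n$, are pairwise disjoint subsets of $F_n$;
- (II) for each $g\in G$ we have $g+F_{n-1}+C_n\subset F_n$ for all large $n$.

Put $X_n:=F_n\times C_{n+1}\times C_{n+2}\times\cdots$. Embed $X_{n-1}$ in $X_n$ by
$$
(f,c_n,c_{n+1},\dots)\mapsto(f+c_n,c_{n+1},\dots),
$$
and let $X:=\bigcup_nX_n$. A point $x\in X_N$ has coordinates $f_n(x)\in F_n$ for $n\ge N$ and $c_n(x)\in C_n$ for $n>N$. They satisfy $f_n(x)=f_{n-1}(x)+c_n(x)$. We write $[f]_n:=\{x\in X_n\mid f_n(x)=f\}$.

Given $x$ and $g$, choose $n$ with $f_n(x)+g\in F_n$, and put
$$
T_gx:=(f_n(x)+g,\ c_{n+1}(x),\ c_{n+2}(x),\dots).
$$
This defines a free $G$-action. Two points $x,x'$ lie in one orbit if and only if $c_n(x)=c_n(x')$ for all large $n$. In that case $x'=T_gx$, where $g=f_n(x')-f_n(x)$ for all large $n$. If $G=\mathbb Z$ and the $F_n$ are intervals, then the $X_n$ are Rokhlin towers with levels $[f]_n$, and $T$ is of rank one.

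Let $\kappa_n$ be fully supported probability measures on $C_n$. Let $\nu_n$ be fully supported finite measures on $F_n$ with $\nu_0(0)=1$ and
$$
\nu_n(f+c)=\nu_{n-1}(f)\kappa_n(c)\qquad(f\in F_{n-1},\ c\in C_n).
$$
The measures $\nu_n\otimes\kappa_{n+1}\otimes\kappa_{n+2}\otimes\cdots$ on $X_n$ determine a $\sigma$-finite measure $\mu$ on $X$. The action is nonsingular, and
$$
\frac{d\mu\circ T_g}{d\mu}(x)=\frac{\nu_n(f_n(x)+g)}{\nu_n(f_n(x))}\qquad\text{whenever }f_n(x)+g\in F_n.\tag{1-2}
$$
If every $\kappa_n$ is uniform, we take every $\nu_n$ uniform. Then $T$ preserves $\mu$. If also $\#F_n\ge2\,\#F_{n-1}\,\#C_n$ for all $n$, then $\mu$ is infinite.

The $G^k$-action $(T_{g_1}\times\cdots\times T_{g_k})$ on $X^k$ is ergodic. Indeed, on each $X_N^k$ its orbit relation is the tail relation of a product measure, so Kolmogorov's zero-one law applies.

The partitions $\{[f]_n\mid f\in F_n\}\cup\{X\setminus X_n\}$ refine one another and separate points. For $x\neq x'$ put $d(x,x'):=2^{-n}$, where the $n$-th partition is the first one that separates them. Then $d$ is a separable ultrametric, and $\mu$ is locally finite. We equip $X^k$ with the maximum metric.

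A measure preserving action is of *zero type* if $\mu(T_gA\cap A)\to0$ as $g\to\infty$ whenever $\mu(A)<\infty$. It is *rigid* if there is a sequence $g_n\to\infty$ such that $\mu(T_{g_n}A\,\triangle\,A)\to0$ for all such $A$.

## 2. Proof of Theorem 0.3

We may assume that $B$ is strictly invariant. Put $W:=(U\cap\gamma^{-1}B)\setminus B$. We must show that $\mu(W)=0$.

Fix $\delta>0$. The set $\gamma W$ has finite measure, so it can be approximated by finite unions of balls. Since $\gamma$ is nonsingular and $\mu(W)<\infty$, we can choose such a union $A$ with
$$
\mu(A\,\triangle\,\gamma W)<\delta\qquad\text{and}\qquad\mu(W\setminus\gamma^{-1}A)<\delta.
$$
As $\gamma W\subset B$, we have $\mu(A\setminus B)<\delta$.

Because $d$ is an ultrametric, for all large $n$ the set $A$ contains the closed $\epsilon_n$-ball about each of its points. Take such an $n$ and a point $x\in U_n\cap W\cap\gamma^{-1}A$. The class $\mathcal S_n(x)$ misses $B$, since $x\notin B$ and $B$ is invariant. Therefore, for a.e. such $x$,
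$$
\mu^{\mathcal S_n}_x(A\setminus B)=\mu_x^{\mathcal S_n}(A)\ge\beta.
$$
By (1-1) and Markov's inequality, $\mu(U_n\cap W\cap\gamma^{-1}A)\le\delta/\beta$. Hence
$$
\beta\mu(W)\le\liminf_n\mu(U_n\cap W)\le\delta+\delta/\beta.
$$
Since $\delta$ is arbitrary, $\mu(W)=0$. $\square$

**Remark 2.1.** This resembles the proof of [Da3, Theorem 2.3]. There the averages of $1_A$ at $x$ and at $\gamma x$ are compared with each other. Here the average at $x$ is compared with $1_A(\gamma x)$ itself. Arguments of a similar kind are also familiar from the theory of essential values of cocycles [Sc].

## 3. Blocks that conceal a displacement

Fix a tuple $\mathbf a=(a_1,\dots,a_k)$ and an integer $r\ge2$. Put
$$
p:=r^{-k},\qquad m:=4r^{k^2}.
$$
Let $J$ be a set of $m$ elements. Let $\chi:J\to\{0,1\}$ be a colouring that takes each value $m/2$ times. Let $\mathcal Y$ be the family of subsets of $J$ with exactly $pm$ elements.

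Let $\Sigma$ be the set of sequences $s=(s_2,\dots,s_k)$ with entries in $\{1,\dots,r\}$. If $k=1$, it consists of one point. Define
$$
\Omega:=\{1,\dots,k\}\times\{1,\dots,r\}\times J^\Sigma\times\mathcal Y^\Sigma,
$$
with the uniform probability measure. We write its elements as $\omega=(l,t,\xi,\eta)$ and call $l$ the *label* of $\omega$.

For $s\in\Sigma$ define $v_s(\omega)\in\mathbb Z^J$ by
$$
v_s(\omega):=\begin{cases}-a_1e_{\xi(s)}&\text{if }l=1,\\ a_l1_{\eta(s)}&\text{if }l>1\text{ and }s_l=t,\\ 0&\text{if }l>1\text{ and }s_l\ne t.\end{cases}
$$
Here $e_j$ denotes a standard basis vector. The remaining data are recorded in
$$
\pi(\omega):=\begin{cases}(l,t,\eta)&\text{if }l=1,\\ \big(l,t,\xi,\ \eta\restriction\{s\mid s_l\ne t\}\big)&\text{if }l>1.\end{cases}
$$
Put $\Pi:=\pi(\Omega)$ and $\Lambda:=(\Sigma\times J)\sqcup\Pi$, and let
$$
v(\omega):=\big((v_s(\omega))_{s\in\Sigma},\ e_{\pi(\omega)}\big)\in\mathbb Z^\Lambda.
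$$
The map $v$ is one-to-one. The components of a vector $u\in\mathbb Q^\Lambda$ are denoted by $u_s\in\mathbb Q^J$ and $u_\Pi\in\mathbb Q^\Pi$. Finally, the *displacement* of $\omega$ is
$$
\varphi(\omega):=\begin{cases}\sum_{s\in\Sigma}\chi(\xi(s))&\text{if }l=1,\\0&\text{if }l>1.\end{cases}
$$
We call $(\Omega,v,\varphi)$ the *$(\mathbf a,r)$-block*. For a sequence $\boldsymbol\omega=(\omega^1,\omega^2,\dots)$ of elements of $\Omega$ we write $\omega^i=(l^i,t^i,\xi^i,\eta^i)$.

The first lemma shows that a translation in the direction $\mathbf a$ can change one displacement without changing the others.

**Lemma 3.1.** *There are sets $D^+\subset D\subset\Omega^k$, an equivalence relation $\approx$ on $D$ and a map $\tau:D\to\{0,1\}$ with the following properties.*

*(i) If $\boldsymbol\omega\approx\tilde{\boldsymbol\omega}$, then there is $u\in\mathbb Z^\Lambda$ with $v(\tilde\omega^l)-v(\omega^l)=a_lu$ for all $l$. Moreover,*
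$$
\varphi(\tilde\omega^1)-\varphi(\omega^1)=\tau(\tilde{\boldsymbol\omega})-\tau(\boldsymbol\omega),\qquad \varphi(\tilde\omega^l)=\varphi(\omega^l)\quad(l>1).
$$

*(ii) If $\boldsymbol\omega\in D^+$, then $\tau(\boldsymbol\omega)=0$, and $\tau=1$ on at least a quarter of the class of $\boldsymbol\omega$.*

*(iii) The probability of $D^+$ is at least $k^{-k}/16$.*

*Proof.* Suppose that $\omega^l$ has label $l$ for each $l=1,\dots,k$. Put
$$
s:=(t^2,\dots,t^k),\qquad j:=\xi^1(s),\qquad y_l:=\eta^l(s)\quad(l>1).
$$
Let $D$ consist of those $\boldsymbol\omega$ of this kind for which $j\notin y_l$ for all $l>1$. For $\boldsymbol\omega\in D$ put
$$
\tau(\boldsymbol\omega):=\chi(j),\qquad z_l:=y_l\cup\{j\},\qquad I:=\bigcap_{l>1}z_l,
$$
with $I:=J$ if $k=1$.

Given $j'\in I$, replace $\xi^1(s)$ by $j'$, and replace $\eta^l(s)$ by $z_l\setminus\{j'\}$ for each $l>1$. Leave all other data unchanged. The result $\tilde{\boldsymbol\omega}$ lies in $D$ and has the same $s$, $z_l$ and $I$. These modifications therefore define an equivalence relation $\approx$, and the class of $\boldsymbol\omega$ is parametrized by $j'\in I$.

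The modification changes no $\pi(\omega^l)$, and it changes $v_{s'}(\omega^l)$ only for $s'=s$. For every $l$, including $l=1$,
$$
v_s(\tilde\omega^l)-v_s(\omega^l)=a_l(e_j-e_{j'}).
$$
Also $\varphi(\omega^1)$ changes by $\chi(j')-\chi(j)$. This proves (i).

Let $D^+$ be the set of all $\boldsymbol\omega\in D$ with the two properties in (ii). The labels are as required with probability $k^{-k}$. Condition on this event and on $s$. Then $\chi(j)=0$ with probability $1/2$. Given $j$, we have $j\notin y_l$ for all $l>1$ with probability $(1-p)^{k-1}\ge1/2$. If $k=1$, this already proves (iii).

Let $k>1$, and condition on these events and on $j$. The sets $y_2,\dots,y_k$ are now independent uniform $pm$-element subsets of $J\setminus\{j\}$. Put $I':=I\setminus\{j\}=\bigcap_{l>1}y_l$. The mean of $\#I'$ is at least $(m-1)p^{k-1}\ge2$. The events $\{i\in I'\}$ are pairwise negatively correlated, so the variance of $\#I'$ is at most its mean. By Chebyshev's inequality, $I'\neq\emptyset$ with probability at least $1/2$.

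The law of $I'$ is invariant under permutations of $J\setminus\{j\}$. Take an involution of this set that exchanges its $m/2-1$ points of colour 0 with points of colour 1. It sends each subset with a strict majority of colour 0 to one with a strict majority of colour 1. Thus, given $I'\ne\emptyset$, at least half of $I'$ has colour 1 with probability at least $1/2$. In that event at least a quarter of $I$ has colour 1. Multiplying the bounds gives (iii). $\square$

We call $\boldsymbol\omega\in\Omega^q$ *generic* if for all $i\ne i'$ and all $s\in\Sigma$,
$$
t^i\ne t^{i'},\qquad \xi^i(s)\ne\xi^{i'}(s),\qquad \xi^i(s)\notin\eta^{i'}(s).
$$
Since $\#\Sigma=r^{k-1}$, a union bound gives
$$
\operatorname{Prob}\{\boldsymbol\omega\in\Omega^q\text{ is not generic}\}\le q^2\Big(\frac1r+\frac{r^{k-1}}m+r^{k-1}p\Big)\le\frac{3q^2}r.\tag{3-1}
$$

The next lemma shows that, for generic sequences, the effect in Lemma 3.1 occurs only in directions given by subtuples of $\mathbf a$.

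**Lemma 3.2.** *Let $\mathbf b=(b_1,\dots,b_q)$, $q\ge2$, be a tuple that is not proportional to any subtuple of $\mathbf a$. Let $\boldsymbol\omega,\tilde{\boldsymbol\omega}\in\Omega^q$, with $\boldsymbol\omega$ generic. Suppose that for some $u\in\mathbb Q^\Lambda$,*
$$
v(\tilde\omega^i)-v(\omega^i)=b_iu\qquad(i=1,\dots,q).\tag{3-2}
$$
*Then $(\varphi(\tilde\omega^i)-\varphi(\omega^i))/b_i$ does not depend on $i$.*

*Proof.* We first reduce to the case $u_\Pi=0$. Suppose $u_\Pi\ne0$. By (3-2),
$$
e_{\pi(\tilde\omega^i)}-e_{\pi(\omega^i)}=b_iu_\Pi
$$
for every $i$. So the support of $u_\Pi$ has two elements and contains every $\pi(\omega^i)$. These are pairwise distinct, because the $t^i$ are. It follows that
$$
q=2,\qquad b_2=-b_1,\qquad \pi(\tilde\omega^1)=\pi(\omega^2),\qquad \pi(\tilde\omega^2)=\pi(\omega^1).
$$
For this $\mathbf b$, the hypothesis says that $v(\tilde\omega^1)+v(\tilde\omega^2)=v(\omega^1)+v(\omega^2)$, and the conclusion is the same equality for $\varphi$. Neither is affected by interchanging $\tilde\omega^1$ and $\tilde\omega^2$. After the interchange, (3-2) holds with a vector $u$ for which $u_\Pi=0$.

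So assume $u_\Pi=0$. Then $\tilde l^i=l^i$ and $\tilde t^i=t^i$ for all $i$. If no label equals 1, all displacements vanish. If $u=0$, then $\tilde{\boldsymbol\omega}=\boldsymbol\omega$. In both cases we are done. After permuting the indices, we may therefore assume that $l^1=1$ and that $u_s\ne0$ for some $s$.

Put $j:=\xi^1(s)$ and $j':=\tilde\xi^1(s)$. Then $j\ne j'$ and
$$
u_s=\frac{a_1}{b_1}(e_j-e_{j'}).
$$
Consider an index $i>1$.

*Suppose $l^i>1$.* Since $v_s(\tilde\omega^i)\ne v_s(\omega^i)$, we have $s_{l^i}=t^i$ and
$$
a_{l^i}\big(1_{\tilde\eta^i(s)}-1_{\eta^i(s)}\big)=\frac{b_ia_1}{b_1}(e_j-e_{j'}).
$$
By genericity, $j\notin\eta^i(s)$. Evaluating first at $j$ and then at $j'$, we obtain
$$
s_{l^i}=t^i,\qquad \frac{a_{l^i}}{b_i}=\frac{a_1}{b_1},\qquad j'\in\eta^i(s).\tag{3-3}
$$

*Suppose $l^i=1$.* Then $a_1(e_{\xi^i(s)}-e_{\tilde\xi^i(s)})=b_iu_s$. By genericity, $\xi^i(s)\ne j$. Hence
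$$
\xi^i(s)=j',\qquad\tilde\xi^i(s)=j,\qquad b_i=-b_1.\tag{3-4}
$$

Assume that $l^i>1$ for all $i>1$. The $t^i$ are distinct, so the first equality in (3-3) shows that the labels $l^2,\dots,l^q$ are distinct. The second equality then shows that $\mathbf b$ is proportional to the subtuple $(a_1,a_{l^2},\dots,a_{l^q})$ of $\mathbf a$. This is excluded.

Thus another label equals 1, say $l^2=1$, and $\xi^2(s)=j'$. By (3-3) and (3-4), a third index $i$ would satisfy $\xi^2(s)\in\eta^i(s)$ or $\xi^2(s)=\xi^i(s)$. Both contradict genericity. Hence $q=2$ and $b_2=-b_1$.

Now (3-4) applies to every $s$ with $u_s\ne0$. For these $s$ the values $\xi^1(s)$ and $\xi^2(s)$ are interchanged, and for all other $s$ they are unchanged. Therefore
$$
\varphi(\tilde\omega^1)+\varphi(\tilde\omega^2)=\varphi(\omega^1)+\varphi(\omega^2),
$$
which is the required conclusion. $\square$

The last lemma is needed only for the zero type examples.

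**Lemma 3.3.** *For every nonzero $u\in\mathbb Z^\Lambda$, the probability that $v(\omega)+u\in v(\Omega)$ is at most $1/r$.*

*Proof.* Suppose $v(\omega)+u=v(\tilde\omega)$. If $u_\Pi\neq0$, then $u$ determines $\pi(\omega)$, and hence $t$. This gives the bound.

If $u_\Pi=0$, then $\omega$ and $\tilde\omega$ have the same label $l$ and the same $t$. Fix $s$ with $u_s\ne0$, and condition on $l$. If $l=1$, then $u_s$ determines $\xi(s)$, so the probability is at most $1/m$. If $l>1$, then $u_s$ must have an entry equal to $-a_l$, and its position must belong to $\eta(s)$. So the probability is at most $p$. $\square$

## 4. Proof of Theorems 0.2(i) and 0.1

Fix an admissible set $\mathcal E$ and an element $g_0\in G$ of infinite order. We divide the positive integers into *main* and *auxiliary* stages. In case (a) every stage is main. In cases (b) and (c) the odd stages are main and the even stages are auxiliary.

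To the main stages assign pairs $(\mathbf a^{(n)},h_n)\in\mathcal E\times G$, so that each pair occurs infinitely often. At a main stage $n$, let $(\Omega_n,v_n,\varphi_n)$ be the $(\mathbf a^{(n)},2^n)$-block, with the uniform measure $\kappa_n$.

At an auxiliary stage put $h_n:=0$, $\varphi_n:=0$ and $v_n(\omega):=\omega\in\mathbb Z$. The set $\Omega_n$ and its measure are chosen as follows.

- In case (b), $\Omega_n:=\{1,\dots,n\}$ and $\kappa_n$ is uniform.
- In case (c), $\Omega_n:=\{1,2\}$. The measures $\kappa_n$ are fully supported, and the tail relation of $\bigotimes_{n\text{ even}}\kappa_n$ is of type $III_\lambda$. Such measures exist for every $\lambda\in[0,1]$; see [ArWo], [DaSi].

At every stage we number the coordinates so that $v_n$ takes values in $\mathbb Z^{L_n}$. Let $\alpha_n\ge1$ be an integer bounding $\varphi_n$ and the absolute values of all entries of $v_n$. Fix finite sets $0\in E_1\subset E_2\subset\cdots$ with union $G$.

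Suppose $F_{n-1}$ has been constructed. Let $K_n$ be the finite set of all sums of at most $6n\alpha_n$ elements of $\pm(F_{n-1}\cup\{h_n\})$. Choose an integer $M_n>4n\alpha_n$ such that $tg_0\notin K_n$ whenever $|t|\ge M_n$. Define a homomorphism $\iota_n:\mathbb Z^{L_n}\to G$ by
$$
\iota_n(u):=\Big(\sum_{i=1}^{L_n}u_iM_n^i\Big)g_0.
$$
If $0<\|u\|_\infty<M_n$, the sum in parentheses is a nonzero multiple of $M_n$. Consequently,
$$
\|u\|_\infty\le4n\alpha_n\ \text{ and }\ \iota_n(u)\in K_n\quad\Longrightarrow\quad u=0.\tag{4-1}
$$
Put
$$
C_n:=\{\iota_n(v_n(\omega))-\varphi_n(\omega)h_n\mid\omega\in\Omega_n\}.
$$
By (4-1) and the injectivity of $v_n$, distinct elements of $\Omega_n$ give disjoint translates of $F_{n-1}$. We identify $C_n$ with $\Omega_n$, and write $\omega_n(x)$ for the element corresponding to $c_n(x)$.

Finally, choose a finite set $F_n$ containing $\{0,g_0\}\cup(E_n+F_{n-1}+C_n)$, with $\#F_n\ge2\,\#F_{n-1}\,\#C_n$. If $G=\mathbb Z$, take an interval. Conditions (I) and (II) hold. Let $T$ be the resulting $(C,F)$-action on $(X,\mu)$.

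**Theorem 4.1.** *We have $\mathcal E(T)=\mathcal E$, and $T$ has the chosen property (a), (b) or (c).*

*Proof.* **Step 1: if $\mathbf a\in\mathcal E$, then $T^{\mathbf a}$ is ergodic.**

Let $k$ be the length of $\mathbf a$, and put $Q:=T^{\mathbf a}$. Fix $h\in G$ and $N\ge1$, and put
$$
\gamma:=T_h\times\mathrm{Id}\times\cdots\times\mathrm{Id},\qquad U:=X_N^k.
$$
We check the hypotheses of Theorem 0.3 for $\mu^{\otimes k}$, along the main stages $n$ with $(\mathbf a^{(n)},h_n)=(\mathbf a,h)$.

Choose $N'>N$ such that $f_{N'}(x)+h\in F_{N'}$ for all $x\in X_N$. On $U$, the map $\gamma$ changes only the $F_{N'}$-coordinate of the first component. In particular, $\gamma U$ has finite measure. By (1-2), the Radon–Nikodym derivative $\rho$ of $\gamma$ on $U$ depends only on that coordinate. Hence $\rho\ge\rho_0$ on $U$ for some $\rho_0>0$.

Let $n>N'$ be one of the stages under consideration. For $x=(x^1,\dots,x^k)\in U$ write $\boldsymbol\omega_n(x):=(\omega_n(x^l))_{l=1}^k$. With the notation of Lemma 3.1, put
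$$
V_n:=\{x\in U\mid\boldsymbol\omega_n(x)\in D\},\qquad U_n:=\{x\in U\mid\boldsymbol\omega_n(x)\in D^+\}.
$$
The set $U_n$ depends only on the coordinates at stage $n$. Approximating Borel subsets of $U$ by finite unions of cylinders, we obtain the first hypothesis of Theorem 0.3 from Lemma 3.1(iii), for any $\beta\le k^{-k}/16$.

For $x,\tilde x\in V_n$, write $x\approx\tilde x$ if $\boldsymbol\omega_n(x)\approx\boldsymbol\omega_n(\tilde x)$ and all their other coordinates, as points of $X_N^k$, agree. Put $\tau(x):=\tau(\boldsymbol\omega_n(x))$ and
$$
\theta x:=\gamma^{\tau(x)}x\qquad(x\in V_n).
$$
The map $\theta$ does not change the coordinates at stage $n$. So $\tau(x)$ can be read from $\theta x$, and $\theta$ is one-to-one.

Let $x\approx\tilde x$. Take $u$ as in Lemma 3.1(i), and put $g:=\iota_n(u)$. Then
$$
c_n(\tilde x^1)-c_n(x^1)=a_1g-(\tau(\tilde x)-\tau(x))h,\qquad c_n(\tilde x^l)-c_n(x^l)=a_lg\quad(l>1).
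$$
Since $\gamma$ commutes with $Q$, this means that
$$
\theta\tilde x=Q_g\theta x.
$$
Let $\mathcal S_n$ have as classes the $\theta$-images of the $\approx$-classes, together with the singletons outside $\theta V_n$. It is a finite Borel subrelation of the $Q$-orbit relation.

Take $x\in U_n$. Then $\theta x=x$, and $\mathcal S_n(x)$ consists of points of two kinds.

- The points $\tilde x\approx x$ with $\tau(\tilde x)=0$. Each has Radon–Nikodym weight 1 relative to $x$, because $\kappa_n$ is uniform.
- The points $\gamma\tilde x$, where $\tilde x\approx x$ and $\tau(\tilde x)=1$. Each has weight $\rho(\tilde x)=\rho(x)\geq\rho_0$.

By Lemma 3.1(ii), at least a quarter of the points are of the second kind. Their total conditional measure is therefore at least $\rho_0/(3+\rho_0)$. They have the same $F_{n-1}$-coordinates as $\gamma x$, so they lie within distance $2^{-n}$ of $\gamma x$. This verifies the second hypothesis.

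Let $B$ be $Q$-invariant. Theorem 0.3 gives $X_N^k\cap\gamma^{-1}B\subset B$ modulo null sets. Since $N$ and $h$ are arbitrary, $B$ is invariant under $T_h\times\mathrm{Id}\times\cdots\times\mathrm{Id}$ for every $h\in G$. By (E2), all permutations of $\mathbf a$ belong to $\mathcal E$, so the same argument applies to each of the other components. Thus $B$ is invariant under the $G^k$-action, which is ergodic. Hence $B$ is null or conull.

**Step 2: if $\mathbf b=(b_1,\dots,b_q)\notin\mathcal E$, then $T^{\mathbf b}$ is not ergodic.**

By (E1), $q\ge2$. By (E2) and (E3), $\mathbf b$ is not proportional to a subtuple of any element of $\mathcal E$. So Lemma 3.2 applies at every main stage.

Choose $N\ge\max_i|b_i|$ with $\sum_{n>N}3q^22^{-n}<1$. For $f\in F_N$, let $Z_f$ be the set of points
$$
x\in[0]_N\times[f]_N\times[0]_N^{\,q-2}
$$
such that $(\omega_n(x^i))_{i=1}^q$ is generic at every main stage $n>N$. By (3-1), $Z_f$ has positive measure. We show that no $T^{\mathbf b}$-orbit meets both $Z_0$ and $Z_{g_0}$.

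Suppose that $x\in Z_0$, $\tilde x\in Z_{g_0}$ and $\tilde x^i=T_{b_ig}x^i$ for all $i$. For $n\ge N$ put
$$
\delta_n^i:=b_1\big(f_n(\tilde x^i)-f_n(x^i)\big)-b_i\big(f_n(\tilde x^1)-f_n(x^1)\big).
$$
For all large $n$ we have $\delta_n^i=b_1b_ig-b_ib_1g=0$ for every $i$.

Suppose that $n>N$ and $\delta^i_n=0$ for every $i$. Write
$$
w^i:=v_n(\omega_n(\tilde x^i))-v_n(\omega_n(x^i)),\qquad \psi^i:=\varphi_n(\omega_n(\tilde x^i))-\varphi_n(\omega_n(x^i)).
$$
Then
$$
0=\delta_n^i=\delta_{n-1}^i+\iota_n(b_1w^i-b_iw^1)-(b_1\psi^i-b_i\psi^1)h_n.\tag{4-2}
$$
The element $\delta^i_{n-1}$ is a sum of at most $4n$ elements of $\pm F_{n-1}$. Also
$$
|b_1\psi^i-b_i\psi^1|\le2n\alpha_n,\qquad\|b_1w^i-b_iw^1\|_\infty\le4n\alpha_n.
$$
Therefore (4-1) and (4-2) give $b_1w^i=b_iw^1$ for all $i$.

At a main stage, Lemma 3.2 with $u=w^1/b_1$ now gives $b_1\psi^i=b_i\psi^1$. At an auxiliary stage this equality holds because $\varphi_n=0$. In either case (4-2) yields $\delta_{n-1}^i=0$ for all $i$.

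By downward induction, $\delta_N^2=0$. But $\delta_N^2=b_1g_0\ne0$. This contradiction shows that $Z_0$ and $Z_{g_0}$ have disjoint saturations, so $T^{\mathbf b}$ is not ergodic.

**Step 3: the additional properties.**

In cases (a) and (b) all $\kappa_n$ are uniform, so $\mu$ is infinite and invariant.

(a) It suffices to show that $\mu(X_N\cap T_g^{-1}X_N)\to0$ as $g\to\infty$, for each $N$. Suppose $g\notin F_N-F_N$ and $x,T_gx\in X_N$. Let $n>N$ be the last stage at which $\omega:=\omega_n(x)$ differs from $\tilde\omega:=\omega_n(T_gx)$. Put $u:=v_n(\tilde\omega)-v_n(\omega)\ne0$. Then $g\in F_n-F_n$, and
$$
g=f'-f+\iota_n(u)-(\varphi_n(\tilde\omega)-\varphi_n(\omega))h_n\tag{4-3}
$$
for some $f,f'\in F_{n-1}$. By (4-1), $g\notin F_{n-1}-F_{n-1}$.

The sets $F_i-F_i$ increase with $i$. Hence $n=n(g)$ is the first index with $g\in F_n-F_n$, and it does not depend on $x$. Subtracting two representations (4-3) and applying (4-1), we see that $u$ does not depend on $x$ either. Lemma 3.3 gives
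$$
\mu(X_N\cap T_g^{-1}X_N)\le2^{-n(g)}\mu(X_N).
$$
Since $n(g)\to\infty$ as $g\to\infty$, the action is of zero type.

(b) For even $n$ we have $C_n=\{g_n,2g_n,\dots,ng_n\}$, where $g_n:=M_ng_0$. Therefore $\mu(T_{g_n}A\,\triangle\,A)\le2\mu(A)/n$ for every cylinder $A=[f]_N$ with $N<n$. It follows that $T$ is rigid along $(g_n)$. Every $T^{\mathbf a}$ is then rigid along the same sequence, and hence conservative.

(c) On $X_0$ the orbit relation is the product of the tail relations over the even stages and over the odd stages. The first is of type $III_\lambda$. The second is ergodic and preserves a probability measure. Their product is of type $III_\lambda$, and so is $T$. $\square$

**Corollary 4.2.** *There is a rank-one infinite measure preserving transformation $T$ for which $\mathcal E(T)$ consists exactly of the tuples whose entries all have the same sign. It can be chosen rigid or of zero type.*

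*Proof.* This set of tuples is admissible. Apply Theorem 4.1 with $G=\mathbb Z$. $\square$

**Example 4.3.** Other admissible sets give rank-one infinite measure preserving transformations with the following properties.

1. $T$ has infinite ergodic index, but $T^a\times T^b$ is nonergodic whenever $a\ne b$. Take the tuples with equal entries.
2. $T\times T^{-1}$ is ergodic, but $T\times T$ is not. Take the tuples of length 1 and the pairs $(a,-a)$.
3. For a prescribed $R\subset\mathbb Q\setminus\{0\}$ closed under inversion, $T^a\times T^b$ is ergodic exactly when $a/b\in R$. This extends the result of [AdSi] quoted in §0 to negative ratios and to the ratio 1.
4. For a prescribed $n\ge1$, the product of $i$ copies of $T$ and $j$ copies of $T^{-1}$ is ergodic exactly when $\min(i,j)<n$.

## Appendix. Necessity of admissibility

**Theorem A.1.** *If $T$ is a totally ergodic invertible nonsingular transformation, then $\mathcal E(T)$ is admissible.*

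*Proof.* Condition (E1) is total ergodicity. Condition (E2) holds because factors of ergodic transformations are ergodic.

Two proportional tuples have a common nonzero integer multiple, and a transformation is ergodic if and only if its inverse is. So for (E3) it suffices to show that $Q:=T^{\mathbf a}$ is ergodic if and only if $Q^r$ is, for each $r\ge1$. Ergodicity of $Q^r$ clearly implies that of $Q$.

Suppose that $Q$ is ergodic and $Q^r$ is not. The finite cyclic group $\mathbb Z/r\mathbb Z$ acts through $Q$ on the bounded $Q^r$-invariant functions, and this action is nontrivial. Hence $Q$ has a bounded eigenfunction $F$ with an eigenvalue $\zeta\ne1$ satisfying $\zeta^r=1$. By ergodicity we may assume $|F|=1$, and $F^r$ is constant.

Let $S_i$ act as $T$ on the $i$-th component and as the identity on the others. Since $S_i$ commutes with $Q$, the function $(F\circ S_i)/F$ is $Q$-invariant. So it equals a constant $\zeta_i$, and $\zeta_i^r=1$ because $F^r$ is constant. Thus $F$ is invariant under every $S_i^r$. As $T^r$ is ergodic, $F$ is constant. This contradicts $\zeta\ne1$. $\square$

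**Remark A.2.** If $T$ is ergodic but not totally ergodic, then no product with two or more factors is ergodic. Indeed, $T$ has a nonconstant eigenfunction $f$ of modulus 1. The function $f(x)^bf(y)^{-a}$ is invariant under $T^a\times T^b$. If it is constant, then $f^a$ is constant, so $f$ is $T^a$-invariant and $T^a$ is not ergodic.
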